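\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{parskip}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\R}{\mathcal R}
\newcommand{\B}{\mathcal B}
\newcommand{\bg}{\mathbf g}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\dom}{\trianglelefteq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\Tab}{Tab}
\DeclareMathOperator{\type}{type}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
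\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{The radical of a diagonal Specht ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_n$ act diagonally on the polynomial ring in $m$ sets of $n$ variables, and let $I_\lambda$ be the ideal generated by the isotypic component of $\lambda\vdash n$. We prove that, for all $m$, $n$ and $\lambda$, the radical of $I_\lambda$ is equal to its integral closure. In particular, the ideal of the big diagonal of $(\C^m)^n$ is the integral closure of the ideal of alternants in every dimension. We then show that the integral closure cannot be replaced by a sum of Specht ideals, not even for points in the plane. There is an absolute constant $c$ such that $\sum_{\mu\dom\lambda}I_\mu$ is not radical whenever $m\geq2$ and $\lambda$ has at least $c$ distinct parts. As a consequence, the radicality threshold of Escofet, Riener and Verdure equals $2$ for every partition with $\lambda_2\geq c$.
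\end{abstract}
\maketitle

\section{Introduction}

The Specht polynomial of a Young tableau is the product of the Vandermonde determinants of its columns. The Specht polynomials of a fixed shape $\lambda\vdash n$ generate an ideal of $\C[x_1,\dots,x_n]$ that is governed by the dominance order $\dom$. By a theorem of Moustrou, Riener and Verdure~\cite{MRV}, a point is a zero of this ideal exactly when the multiplicities of its coordinates form a partition not dominated by $\lambda$. The ideal is moreover radical, by work of Haiman and Woo~\cite{Woo} and of Murai, Ohsugi and Yanagawa~\cite{MOY}. A single irreducible representation of $S_n$ therefore supplies all the equations of the corresponding subspace arrangement. The theorem of Li and Li on the $k$-equal arrangement~\cite{LiLi} is a special case.

One would like to know the equations of the same arrangements when the $n$ numbers are replaced by $n$ points of $\C^m$. For $m=2$, Haiman proved that the alternating polynomials generate the ideal of the big diagonal~\cite[Corollary~3.8.3]{Hai01}, and he raised the question of what happens in higher dimension (see \cite[\S5.2]{Hai01} and \cite{Hai04}). Escofet, Riener and Verdure~\cite{ERV} recently posed the problem for all shapes and all $m$. They showed that the description of the zero set carries over, and that radicality often does not. In this paper we show that radicality does carry over, for every shape and in every dimension, once it is read up to integral closure. We also show that the natural candidate for a generating set of the radical fails for almost all shapes, already in the plane.

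\paragraph{\bf Diagonal Specht ideals}
Let $\R_{m,n}=\C[x_{r,i}: 1\leq r\leq m,\ 1\leq i\leq n]$ be the ring of polynomial functions on configurations $P=(\bu_1,\dots,\bu_n)\in(\C^m)^n$. The group $S_n$ permutes the $n$ points. Following~\cite{ERV}, we write $\R_{m,n,\lambda}$ for the isotypic component of $\lambda\vdash n$, and we set
\[
I_\lambda:=\langle\R_{m,n,\lambda}\rangle,\qquad I_{\dom\lambda}:=\sum_{\mu\dom\lambda}I_\mu .
\]
The \emph{type} of $P$ is the partition formed by the multiplicities of the distinct points among $\bu_1,\dots,\bu_n$. The zero set $V_\lambda$ of $I_\lambda$ consists of the configurations whose type is not dominated by $\lambda$ \cite[Theorem~1]{ERV}. Hence
\[
I_\lambda\subseteq I_{\dom\lambda}\subseteq\rad(I_\lambda).
\]
For $m=1$ the three ideals coincide. The least $m$ for which $I_\lambda$ is not radical is the \emph{radicality threshold} $m(\lambda)$. Two of the problems left open in~\cite[\S7]{ERV} are to generate $\rad(I_\lambda)$ by representation-theoretic means and to determine $m(\lambda)$.

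\paragraph{\bf Main results}
Recall that the \emph{integral closure} $\overline I$ of an ideal $I$ consists of the elements $f$ that satisfy an equation $f^k+a_1f^{k-1}+\dots+a_k=0$ with $a_j\in I^j$. It lies between $I$ and $\rad(I)$, and is usually much smaller than the radical. Our first result identifies the radical of every diagonal Specht ideal.

\begin{mainthm}[Theorem~\ref{thm:closure}]\label{thmA}
For all $m,n\geq1$ and all $\lambda\vdash n$,
\[
\rad(I_\lambda)=\overline{I_\lambda}.
\]
In particular, for every $m$, the ideal of the big diagonal of $(\C^m)^n$ is the integral closure of the ideal generated by the alternating polynomials.
\end{mainthm}

\noindent In analytic terms, a polynomial that vanishes on $V_\lambda$ tends to zero at least as fast as the generators of $I_\lambda$, however the points collide. We make this explicit with an immanant in Corollary~\ref{cor:immanant}. The theorem also gives the lowest degree of $\rad(I_\lambda)$ for every weighting of the $m$ coordinates. Finally, it explains the failure of the inclusions $I_\mu\subseteq I_\lambda$ for $\mu\dom\lambda$ found in~\cite{ERV}: all of them hold up to integral closure (Corollary~\ref{cor:consequences}).

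\medskip
Every proof of non-radicality in~\cite{ERV} produces an element of $I_{\dom\lambda}$ outside $I_\lambda$. This suggests that the radical might be $I_{\dom\lambda}$, at least for $m=2$, where the case $\lambda=(1^n)$ is Haiman's theorem. Our second result shows that this is false for almost all shapes.

\begin{mainthm}[Theorem~\ref{thm:plane}]\label{thmB}
There is an absolute constant $c$ with the following property. If $m\geq2$ and $\lambda$ has at least $c$ distinct parts, then $I_{\dom\lambda}$ is not radical, and $\rad(I_\lambda)$ is not generated by any collection of isotypic components of $\R_{m,n}$.
\end{mainthm}

\noindent The number of partitions of $n$ with fewer than $c$ distinct parts is bounded by a polynomial in $n$, so the theorem applies to a proportion of all shapes that tends to $1$. In the basic examples the missing equation is a \emph{symmetric} polynomial.

\medskip
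It is shown in \cite[Theorem~4]{ERV} that $m(\lambda)\leq\len(\lambda)$ if $\lambda$ is not a hook. Our last result gives the exact threshold for all shapes with a long second row.

\begin{mainthm}[Proposition~\ref{prop:tie} and Theorem~\ref{thm:threshold}]\label{thmC}
We have $m(\lambda)=2$ in each of the following cases:
\begin{enumerate}
\item $\lambda_a-\lambda_{a+1}\geq2$ for some $a\geq2$;
\item $\lambda_2\geq c$, where $c$ is the constant of Theorem~\ref{thmB}.
\end{enumerate}
\end{mainthm}

\noindent Thus, for $m\geq2$, a shape with radical ideal has a bounded number of columns of length greater than one. Our proof yields a very large value of $c$, which we have not tried to optimize. We do not determine the threshold of the remaining shapes.

\paragraph{\bf Methods}
Theorem~\ref{thmA} is proved one valuation at a time. A valuation assigns a cost to each subset of the $n$ points, namely the least order of an alternant in these points. The order of $I_\lambda$ is at most the least total cost of the columns of a tableau of shape $\lambda$. In the other direction, every assignment of weights to the points gives an interpolation scheme, and with it a lower bound for the order of any polynomial that vanishes on $V_\lambda$. Linear programming duality and the matroid partition theorem show that the two bounds meet.

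For Theorem~\ref{thmB} we regard symmetric polynomials as polynomials in the moments of a linear functional on $\C[x,y]$. A dimension count gives a polynomial in the minors of the moment matrix that vanishes on all combinations of $120$ point evaluations, but not identically. The corresponding symmetric polynomial lies in $\rad(I_\mu)$ for a suitable $\mu$, and its degree is too small for it to lie in $I_{\dom\mu}$. We then propagate this example by adding columns and rows. No computer calculation is used.

\paragraph{\bf Related work}
Ercan~\cite{Ercan} has disproved Haiman's normality and polygraph conjectures in all dimensions $m\geq3$. Among other things he shows that, for large $n$, high powers of $I_{(1^n)}$ are not integrally closed. Theorem~\ref{thmA} isolates a part of the planar theory that does hold in every dimension.

De Concini, Eisenbud and Procesi~\cite{DEP} described, in terms of dominance, the integral closure of the ideal generated by one irreducible representation in the coordinate ring of a space of matrices. There the group has a dense orbit and the ring is multiplicity free, and neither feature is available here. Closer to our proof is the theorem of Gamas~\cite{Gamas}: the $\lambda$-component of a tensor product of vectors is nonzero exactly when the vectors can be arranged in a tableau of shape $\lambda$ with independent columns. Dias da Silva~\cite{DdS} related this condition to matroid partition, and Berget~\cite{Berget} gave a short proof by the representation theory of the general linear group. Theorem~\ref{thm:closure} can be seen as a version of these results over a valued field. The duality it uses (Proposition~\ref{prop:duality}) is an instance of Murota's theory~\cite{Murota} for the valuated matroids of Dress and Wenzel~\cite{DW}; we include a direct proof.

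The correspondence between symmetric polynomials vanishing on diagonals and equations of secant varieties is well known; see Sidman and Sullivant~\cite{SS}, and Agostini and Park~\cite{AP} for its connection with the ideal of alternants. In one variable, Conca~\cite{Conca} showed that the symbolic powers of Hankel determinantal ideals are generated by products of minors. Our counterexample comes from the different behavior of the moment matrix in two variables. The dimension count is in the spirit of Iarrobino's proof that the Hilbert scheme of points can be reducible~\cite{Iarrobino}.

\paragraph{\bf Outline}
Section~\ref{sec:prelim} fixes notation and records basic facts on diagonal Specht ideals. Theorem~\ref{thmA} and its consequences are proved in Section~\ref{sec:closure}, Theorem~\ref{thmB} in Section~\ref{sec:sums}, and Theorem~\ref{thmC} in Section~\ref{sec:threshold}. Section~\ref{sec:open} lists some open questions.

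\section{Preliminaries}\label{sec:prelim}

\subsection{Partitions}
Partitions are padded with zeros when convenient. We write $\lambda'$ for the conjugate of $\lambda$, and $\lambda_{\leq k}:=\lambda_1+\dots+\lambda_k$. For partitions of the same integer, $\mu\dom\lambda$ means that $\mu_{\leq k}\leq\lambda_{\leq k}$ for all $k$. This is equivalent to $\lambda'\dom\mu'$.

The partition $\lambda+\mu$ has parts $\lambda_k+\mu_k$. The partition $\lambda\cup\mu$ is obtained by sorting the parts of $\lambda$ and of $\mu$ together. Since $(\lambda\cup\mu)'=\lambda'+\mu'$, we have
\begin{equation}\label{eq:cancel}
\alpha\cup\beta\dom\nu\cup\beta\quad\Longleftrightarrow\quad\alpha\dom\nu .
\end{equation}

We will use summation by parts in the following form. If $\lambda\vdash n$ and $a_1+\dots+a_n=n$, then for all real numbers $e_1,\dots,e_n$,
\begin{equation}\label{eq:abel}
\sum_{k=1}^n a_ke_k-\sum_{k=1}^n\lambda_ke_k=\sum_{k=1}^{n-1}(\lambda_{\leq k}-a_{\leq k})(e_{k+1}-e_k).
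\end{equation}

\subsection{Diagonal Specht ideals and their zeros}
Let $A:=\C[z_1,\dots,z_m]$ and $[n]:=\{1,\dots,n\}$. Put $\bx_{\bullet,i}:=(x_{1,i},\dots,x_{m,i})$, and for $g\in A$ let $g^{(i)}:=g(\bx_{\bullet,i})$. In this way $\R_{m,n}=A^{\otimes n}$. We denote by $\pi_\lambda$ the equivariant projection onto $\R_{m,n,\lambda}$, so that $\pi_{(n)}$ is averaging over $S_n$.

Let $\Tab(\lambda)$ be the set of bijective fillings of the diagram of $\lambda$ by $[n]$. The Young symmetrizer $\varepsilon_T$ of $T\in\Tab(\lambda)$ first symmetrizes over the rows of $T$ and then antisymmetrizes over its columns. The component $\R_{m,n,\lambda}$ is the sum of the images of the $\varepsilon_T$; see \cite[\S3]{ERV}.

We quote the description of the zero set, combined with the Nullstellensatz.

\begin{thm}[{\cite[Theorem~1]{ERV}}]\label{thm:zeros}
A polynomial $f\in\R_{m,n}$ lies in $\rad(I_\lambda)$ if and only if $f(P)\neq0$ implies $\type(P)\dom\lambda$. Moreover, $I_\mu\subseteq\rad(I_\lambda)$ if and only if $\mu\dom\lambda$.
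\end{thm}

Note that $\type(P)\dom\lambda$ holds exactly when, for every $k$, each set of $k$ points of $\C^m$ contains $\bu_i$ for at most $\lambda_{\leq k}$ indices $i$.

\begin{definition}
Let $\bg=(g_1,\dots,g_n)\in A^n$. For a nonempty set $C\subseteq[n]$, and for a tableau $T\in\Tab(\lambda)$ with columns $C_1,\dots,C_{\lambda_1}$, put
\[
\Delta_C^{\bg}:=\det\bigl(g_a^{(i)}\bigr)_{1\leq a\leq|C|,\ i\in C},\qquad
\spe_T^{\bg}:=\prod_{j=1}^{\lambda_1}\Delta_{C_j}^{\bg}.
\]
\end{definition}

For $g_a=z_1^{a-1}$ these are, up to sign, the classical Specht polynomials.

\begin{lemma}\label{lem:flag}
For all $\bg\in A^n$ and $T\in\Tab(\lambda)$ we have $\spe_T^{\bg}\in\R_{m,n,\lambda}$.
\end{lemma}
\begin{proof}
Let $r(i)$ be the row of $T$ that contains $i$. The product $\prod_i g_{r(i)}^{(i)}$ is fixed by the row stabilizer of $T$. Its image under $\varepsilon_T$ is therefore $\pm\spe_T^\bg$ times the order of the row stabilizer.
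\end{proof}

\subsection{Lowest degrees}
For $w\in\RR_{>0}^m$, give $z_r$ and $x_{r,i}$ the degree $w_r$. Let $e_1(w)\leq e_2(w)\leq\cdots$ be the $w$-degrees of the monomials of $A$, listed with multiplicity, and put
\[
D_\lambda(w):=\sum_k\lambda_k\,e_k(w),\qquad D_\lambda:=D_\lambda(1,\dots,1).
\]
Clearly $D_{\lambda+\mu}=D_\lambda+D_\mu$. By~\eqref{eq:abel}, $\mu\dom\lambda$ implies $D_\mu\geq D_\lambda$. For the standard grading, the next lemma is in \cite[\S5.3]{ERV}.

\begin{lemma}\label{lem:degree}
Every monomial of an element of $I_\lambda$ has $w$-degree at least $D_\lambda(w)$. The component of $I_\lambda$ of $w$-degree $D_\lambda(w)$ is nonzero and is contained in $\R_{m,n,\lambda}$.
\end{lemma}
\begin{proof}
A polynomial in the image of $\varepsilon_T$ is alternating in each column of $T$. In each of its monomials $\prod_ip_i^{(i)}$, the monomials $p_i\in A$ indexed by one column are therefore distinct. So a column of length $k$ contributes at least $e_1(w)+\dots+e_k(w)$ to the degree, and these contributions add up to $D_\lambda(w)$. The bound is attained by $\spe_T^\bg$ when $\bg$ lists the first $n$ monomials in order of $w$-degree. Finally, multiplication by a variable raises the $w$-degree, so the lowest component of $I_\lambda$ consists of generators.
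\end{proof}

The following observation, made for $I_\lambda$ in \cite[\S5.1]{ERV}, reduces Theorems~\ref{thmB} and~\ref{thmC} to the plane.

\begin{lemma}\label{lem:changem}
If $I_\lambda$ is not radical for $m=2$, then it is not radical for any $m\geq2$. The same holds for $I_{\dom\lambda}$.
\end{lemma}
\begin{proof}
The inclusion $\R_{2,n}\subseteq\R_{m,n}$ has a retraction, which sets the additional variables to zero. Both maps are equivariant ring homomorphisms, so they preserve isotypic components. Hence each of the two ideals of $\R_{2,n}$ is the contraction of the corresponding ideal of $\R_{m,n}$. The contraction of a radical ideal is radical.
\end{proof}

\section{Integral closure of Specht ideals}\label{sec:closure}

In this section we prove Theorem~\ref{thmA}. We rely on two classical results.

\begin{thm}[{Valuative criterion, \cite[\S6.8]{HS}}]\label{thm:valuative}
Let $I$ be a nonzero ideal of a Noetherian domain $R$, and let $f\in R$. Then $f\in\overline I$ if and only if $v(f)\geq v(I):=\min_{g\in I}v(g)$ for every discrete valuation $v$ of the fraction field of $R$ that is nonnegative on $R$.
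\end{thm}

\begin{thm}[{Matroid partition, \cite{EF}}]\label{thm:edmonds}
Let $M_1,\dots,M_s$ be matroids on $[n]$ with rank functions $\rk_1,\dots,\rk_s$. If $|X|\leq\sum_j\rk_j(X)$ for all $X\subseteq[n]$, then $[n]$ is a disjoint union $C_1\sqcup\dots\sqcup C_s$ with $C_j$ independent in $M_j$.
\end{thm}

\subsection{The cost of a tableau}
Fix $\lambda\vdash n$ and a discrete valuation $v$ of the fraction field of $\R_{m,n}$ that is nonnegative on $\R_{m,n}$. In particular, $v$ vanishes on $\C^*$.

\begin{definition}
For a nonempty set $C\subseteq[n]$, let $d(C):=\min_{\bg\in A^n}v(\Delta_C^\bg)$. Put
\[
d_\lambda:=\min_{T\in\Tab(\lambda)}\ \sum_{C\text{ column of }T}d(C).
\]
\end{definition}

These numbers are nonnegative integers; they are finite because Vandermonde determinants are nonzero.

\begin{lemma}\label{lem:generic}
There is $\bg\in A^n$ with $v(\Delta_C^\bg)=d(C)$ for all nonempty $C\subseteq[n]$. Consequently, $v(I_\lambda)\leq d_\lambda$.
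\end{lemma}
\begin{proof}
Choose a finite-dimensional subspace $U\subseteq A$ such that $U^n$ contains a minimizer for each $C$. The polynomials of valuation greater than $d(C)$ form a complex vector space. Hence the condition $v(\Delta_C^\bg)>d(C)$ defines a proper Zariski closed subset of $U^n$. Any $\bg$ outside these finitely many subsets has the required property. The last claim follows by applying Lemma~\ref{lem:flag} to a tableau that attains $d_\lambda$.
\end{proof}

We fix such a $\bg$ from now on. For $\omega\in\Q^n$ write $\omega(C):=\sum_{i\in C}\omega_i$, and for $1\leq k\leq n$ let
\[
\delta_k(\omega):=\min_{|C|=k}\bigl(d(C)-\omega(C)\bigr).
\]
Let $\B_k(\omega)$ be the collection of $k$-sets that attain this minimum.

Given $\omega$, we adjoin a suitable root of a uniformizer to the fraction field of $\R_{m,n}$ and extend $v$. This gives a valued field $\LL$ that contains elements $t_1,\dots,t_n$ with $v(t_i)=-\omega_i$.

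\begin{lemma}\label{lem:matroid}
The collection $\B_k(\omega)$ is the set of bases of a matroid on $[n]$.
\end{lemma}
\begin{proof}
Consider the $k\times n$ matrix $M=(t_ig_a^{(i)})$ over $\LL$. Its maximal minor with column set $C$ has valuation $d(C)-\omega(C)$. Choose $B\in\B_k(\omega)$, and multiply $M$ on the left by the inverse of its submatrix with columns $B$. The maximal minors of the new matrix have nonnegative valuation, and the valuation is zero exactly for $C\in\B_k(\omega)$. Each nonzero entry of the new matrix is a maximal minor up to sign. We may therefore reduce the matrix to the residue field, where its column matroid has the required bases.
\end{proof}

\begin{prop}\label{prop:duality}
There is $\omega\in\Q^n$ such that
\[
d_\lambda=\omega([n])+\sum_{j=1}^{\lambda_1}\delta_{\lambda'_j}(\omega).
\]
\end{prop}
\begin{proof}
The inequality $\geq$ holds for every $\omega$, because the columns of a tableau partition $[n]$.

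For the converse, introduce a variable $y_{j,C}\geq0$ for each $1\leq j\leq\lambda_1$ and each $C\subseteq[n]$ with $|C|=\lambda'_j$. Consider the problem of minimizing $\sum_{j,C}d(C)\,y_{j,C}$ subject to
\[
\sum_Cy_{j,C}=1\quad\text{for all }j,\qquad\qquad\sum_j\sum_{C\ni i}y_{j,C}=1\quad\text{for all }i\in[n].
\]
Any tableau gives a feasible solution, and the feasible set is bounded. The dual problem is to maximize $\omega([n])+\sum_j\eta_j$ subject to $\eta_j\leq d(C)-\omega(C)$ for all $j$ and all $C$ of size $\lambda'_j$. Choose rational optimal solutions $y$ and $(\omega,\eta)$. By complementary slackness, $y_{j,C}>0$ implies $\eta_j=d(C)-\omega(C)$, and hence $C\in\B_{\lambda'_j}(\omega)$.

Let $\rk_j$ be the rank function of the matroid with bases $\B_{\lambda'_j}(\omega)$. For every $X\subseteq[n]$,
\[
|X|=\sum_{j,C}y_{j,C}\,|C\cap X|\leq\sum_j\rk_j(X).
\]
By Theorem~\ref{thm:edmonds}, $[n]$ is a disjoint union of independent sets $C_j$, one from each matroid. The ranks $\lambda'_j$ add up to $n$, so each $C_j$ is a basis. The $C_j$ are thus the columns of a tableau of shape $\lambda$, and
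\[
d_\lambda\leq\sum_jd(C_j)=\omega([n])+\sum_j\delta_{\lambda'_j}(\omega).\qedhere
\]
\end{proof}

\subsection{An interpolation bound}
The next proposition is the main step. It converts the vanishing of a polynomial on $V_\lambda$ into a lower bound for its valuation.

\begin{prop}\label{prop:interpolation}
Let $f\in\rad(I_\lambda)$. For every $\omega\in\Q^n$,
\[
v(f)\geq\omega([n])+\sum_{j=1}^{\lambda_1}\delta_{\lambda'_j}(\omega).
\]
\end{prop}
\begin{proof}
Choose a finite set $\mathcal M$ of monomials of $A$ whose span contains $g_1,\dots,g_n$, and such that
\[
f=\sum_{p_1,\dots,p_n\in\mathcal M}c_{p_1,\dots,p_n}\,p_1^{(1)}\cdots p_n^{(n)}\qquad\text{with }c_{p_1,\dots,p_n}\in\C.
\]
Define a multilinear form on $\LL^{\mathcal M}$ by
\[
F(\zeta_1,\dots,\zeta_n):=\sum_{p_1,\dots,p_n\in\mathcal M}c_{p_1,\dots,p_n}\,\zeta_1(p_1)\cdots\zeta_n(p_n).
\]
If $v(\zeta)$ denotes the least valuation of a coordinate of $\zeta$, then
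\begin{equation}\label{eq:trivialbound}
v\bigl(F(\zeta_1,\dots,\zeta_n)\bigr)\geq v(\zeta_1)+\dots+v(\zeta_n).
\end{equation}
Let $\ell_i:=(t_ip^{(i)})_{p\in\mathcal M}\in\LL^{\mathcal M}$, and let $L$ be the matrix with columns $\ell_1,\dots,\ell_n$. The determinant $\Delta_C^\bg$ is a complex linear combination of the analogous determinants formed from monomials in $\mathcal M$. So the least valuation of a minor of $L$ with column set $C$ is $d(C)-\omega(C)$. It follows that $L$ has rank $n$, and that the least valuation of a $k\times k$ minor of $L$ is $\delta_k(\omega)$.

\emph{Step 1: vanishing of $F$.} For any indices $i_1,\dots,i_n\in[n]$,
\begin{equation}\label{eq:substitution}
F(\ell_{i_1},\dots,\ell_{i_n})=t_{i_1}\cdots t_{i_n}\,f(\bx_{\bullet,i_1},\dots,\bx_{\bullet,i_n}).
\end{equation}
Suppose that more than $\lambda_{\leq k}$ of these indices, counted with multiplicity, lie in a $k$-element set $B\subseteq[n]$. Then the polynomial $f(\bx_{\bullet,i_1},\dots,\bx_{\bullet,i_n})$ vanishes at every complex point by Theorem~\ref{thm:zeros}, so it is zero. By multilinearity we obtain the following statement.
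\begin{itemize}
\item[$(*)$] Let $\zeta_1,\dots,\zeta_n$ lie in the span of $\ell_1,\dots,\ell_n$, and let $|B|=k$. If $\zeta_s$ lies in the span of $\{\ell_i:i\in B\}$ for more than $\lambda_{\leq k}$ indices $s$, then $F(\zeta_1,\dots,\zeta_n)=0$.
\end{itemize}

\emph{Step 2: elimination.} We perform Gaussian elimination on the columns of $L$. At stage $k$, choose an entry of least valuation among the columns not yet used. Let $\theta_k$ be this valuation, let $b_k$ be the index of its column, and let $\xi_k$ be the current value of that column. Subtract multiples of $\xi_k$ from the other unused columns so as to clear the row of the chosen entry. The multipliers have nonnegative valuation, so all entries of the unused columns still have valuation at least $\theta_k$. We end with
\[
\theta_1\leq\dots\leq\theta_n<\infty,\qquad v(\xi_k)=\theta_k,\qquad
\ell_{b_k}=\xi_k+\sum_{j<k}\beta_{kj}\,\xi_j\quad\text{where }v(\beta_{kj})\geq0 .
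\]
In particular, $\xi_1,\dots,\xi_k$ span the same space as $\ell_{b_1},\dots,\ell_{b_k}$.

The column operations are invertible over the valuation ring, so they preserve the least valuation of a $k\times k$ minor. Every $k\times k$ minor of the matrix $(\xi_1,\dots,\xi_n)$ has valuation at least $\theta_1+\dots+\theta_k$. The minor on the first $k$ pivots is triangular and attains this bound. Therefore
\begin{equation}\label{eq:delta}
\delta_k(\omega)=\theta_1+\dots+\theta_k .
\end{equation}

\emph{Step 3: expansion.} By Step 2, $F(\ell_1,\dots,\ell_n)$ is a linear combination of the values $F(\xi_{k_1},\dots,\xi_{k_n})$, with coefficients of nonnegative valuation. Consider a nonzero value of this kind, and let $a_k$ be the number of indices $s$ with $k_s=k$. Statement $(*)$ for $B=\{b_1,\dots,b_k\}$ gives $a_{\leq k}\leq\lambda_{\leq k}$ for every $k$. By \eqref{eq:trivialbound}, \eqref{eq:abel} and~\eqref{eq:delta},
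\[
v\bigl(F(\xi_{k_1},\dots,\xi_{k_n})\bigr)\geq\sum_ka_k\theta_k\geq\sum_k\lambda_k\theta_k=\sum_j\delta_{\lambda'_j}(\omega).
\]
The same bound thus holds for $F(\ell_1,\dots,\ell_n)$. By~\eqref{eq:substitution}, this element has valuation $v(f)-\omega([n])$.
\end{proof}

\begin{thm}\label{thm:closure}
Let $m\geq1$ and $\lambda\vdash n$. For every discrete valuation $v$ as above,
\[
v(\rad(I_\lambda))=v(I_\lambda)=d_\lambda .
\]
Consequently, $\rad(I_\lambda)=\overline{I_\lambda}$.
\end{thm}
\begin{proof}
Apply Proposition~\ref{prop:interpolation} with the vector $\omega$ of Proposition~\ref{prop:duality}. Together with Lemma~\ref{lem:generic}, this gives
\[
d_\lambda\leq v(\rad(I_\lambda))\leq v(I_\lambda)\leq d_\lambda .
\]
By Theorem~\ref{thm:valuative}, $\rad(I_\lambda)\subseteq\overline{I_\lambda}$. The opposite inclusion holds for every ideal.
\end{proof}

\subsection{Consequences}

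\begin{corollary}\label{cor:consequences}
Let $m\geq1$ and $\lambda,\mu\vdash n$.
\begin{enumerate}
\item We have $\overline{I_\mu}\subseteq\overline{I_\lambda}$ if and only if $\mu\dom\lambda$.
\item The ideal $I_\lambda$ is radical if and only if it is integrally closed.
\item For $w\in\RR_{>0}^m$, the least $w$-degree of a monomial occurring in a polynomial that vanishes on $V_\lambda$ is $D_\lambda(w)$.
\item For all $k\geq1$, $\rad(I_\lambda)^{k+mn-1}\subseteq I_\lambda^k$.
\end{enumerate}
\end{corollary}
\begin{proof}
Parts (1) and (2) follow from Theorems~\ref{thm:zeros} and~\ref{thm:closure}. For (3), the value $D_\lambda(w)$ is attained by Lemma~\ref{lem:degree}. Suppose that $f\in\overline{I_\lambda}$ had a monomial of smaller $w$-degree. In an equation of integral dependence, the lowest component of $f^k$ would then have smaller degree than all monomials of the other terms, which is impossible. Part (4) follows from the Brian\c{c}on--Skoda theorem \cite[\S13.3]{HS}, which states that $\overline{I^{k+d-1}}\subseteq I^k$ for every ideal $I$ of a regular ring of dimension $d$.
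\end{proof}

For an $n\times n$ matrix $G$, let $\Imm_\lambda(G):=\sum_{\sigma\in S_n}\chi_\lambda(\sigma)\prod_iG_{\sigma(i),i}$ be the immanant of the irreducible character $\chi_\lambda$. Let $\langle\cdot,\cdot\rangle$ be the standard Hermitian product on $\C^m$.

\begin{corollary}\label{cor:immanant}
A polynomial $f\in\R_{m,n}$ vanishes on $V_\lambda$ if and only if every bounded set $\Omega\subseteq(\C^m)^n$ admits a constant $\kappa$ such that
\[
|f(P)|^2\leq\kappa\,\Imm_\lambda\bigl(e^{\langle\bu_i,\bu_j\rangle}\bigr)_{i,j}\qquad\text{for all }P=(\bu_1,\dots,\bu_n)\in\Omega .
\]
\end{corollary}
\begin{proof}
Give $\R_{m,n}$ the invariant Hermitian product for which the polynomials $\bx^\alpha/\sqrt{\alpha!}$ are orthonormal. Its reproducing kernel is $\prod_ie^{\langle\bu_i,\bu'_i\rangle}$. Applying the orthogonal projection $\pi_\lambda$ in the first argument and setting $\bu'_i=\bu_i$ gives
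\[
\frac{\chi_\lambda(1)}{n!}\,\Imm_\lambda\bigl(e^{\langle\bu_i,\bu_j\rangle}\bigr)=\sum_q|q(P)|^2,
\]
where $q$ runs over a homogeneous orthonormal basis of $\R_{m,n,\lambda}$. So the inequality forces $f$ to vanish on $V_\lambda$. Conversely, finitely many of these basis elements, say $q_1,\dots,q_s$, generate $I_\lambda$. If $f$ vanishes on $V_\lambda$, then it satisfies an equation of integral dependence over $I_\lambda$. This equation bounds $|f|$ on $\Omega$ by a constant times $\max_i|q_i|$.
\end{proof}

\begin{example}
Let $m=2$ and $\lambda=(2,2)$. The polynomial $f=\det(\bu_2-\bu_1,\bu_3-\bu_1)$ lies in $\R_{2,4,(2,1,1)}$ and has degree $2=D_\lambda$. So it belongs to $\rad(I_\lambda)$ but not to $I_\lambda$. Here integrality can be seen directly. Number the first three points so that $\bu_3$ is farthest from $\bu_4$. Then $|f|\leq2\,|\bu_1-\bu_2|\,|\bu_3-\bu_4|$, while $I_\lambda$ contains $l(\bu_1-\bu_2)\,l(\bu_3-\bu_4)$ for every linear form $l$.
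\end{example}

\section{Sums of Specht ideals in the plane}\label{sec:sums}

In this section we prove Theorem~\ref{thmB}. Until the final statement we take $m=2$, and we write $A=\C[x,y]$. Let $N_r:=\binom{r+2}2$ be the number of monomials of $A$ of degree at most $r$.

\subsection{A criterion for non-radicality}
The ideal $I_{\dom\lambda}$ and its radical both start in degree $D_\lambda$, by Corollary~\ref{cor:consequences}. We distinguish them by the degrees of their \emph{invariants}, that is, of their $S_n$-invariant elements.

\begin{lemma}\label{lem:twice}
Every nonzero homogeneous invariant in $I_{\dom\lambda}$ has degree at least $2D_\lambda$.
\end{lemma}
\begin{proof}
Such an invariant is a sum of terms $\pi_{(n)}(gh)$, where $g\in\R_{2,n,\nu}$ and $h\in\R_{2,n,\mu}$ are homogeneous and $\mu\dom\lambda$. The irreducible representations of $S_n$ are self-dual. By Schur's lemma, a nonzero term therefore has $\nu=\mu$. Its degree is then at least $2D_\mu\geq2D_\lambda$, by Lemma~\ref{lem:degree}.
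\end{proof}

\begin{definition}
A partition $\lambda\vdash n$ is \emph{deficient} if $\rad(I_\lambda)\subseteq\R_{2,n}$ contains a nonzero homogeneous invariant of degree less than $2D_\lambda$.
\end{definition}

By Lemma~\ref{lem:twice}, $I_{\dom\lambda}$ is not radical if $\lambda$ is deficient.

\subsection{Invariants as polynomials in moments}
For $f\in\R_{2,n}=A^{\otimes n}$ and a linear functional $\phi$ on $A$, put $\widehat f(\phi):=\phi^{\otimes n}(f)$. This is a form of degree $n$ in the \emph{moments} $\phi(x^iy^j)$, and it does not change when $f$ is averaged over $S_n$. The orbit sums of monomials are sent to nonzero multiples of distinct monomials in the moments. So the map $f\mapsto\widehat f$ is injective on invariants.

For $f\in\R_{2,n}$ and $g\in\R_{2,n'}$, define $f*g:=\pi_{(n+n')}(f\otimes g)\in\R_{2,n+n'}$. Then $\widehat{f*g}=\widehat f\,\widehat g$. In particular, the $*$-product of nonzero invariants is nonzero. We write $\ev_p$ for evaluation at $p\in\C^2$.

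\begin{lemma}\label{lem:moments}
\leavevmode
\begin{enumerate}
\item If $f\in\rad(I_\lambda)$ and $g\in\rad(I_\mu)$, then $f*g\in\rad(I_{\lambda+\mu})$.
\item Let $f$ be an invariant such that $\widehat f$ vanishes at all functionals $\sum_{i=1}^Nc_i\ev_{p_i}$. Then $f$ vanishes at every configuration with at most $N$ distinct points.
\item For $\bg,\mathbf h\in A^n$, the invariant $f=\frac1{n!}\Delta_{[n]}^\bg\Delta_{[n]}^{\mathbf h}$ lies in $I_{(1^n)}$ and satisfies $\widehat f(\phi)=\det\bigl(\phi(g_ah_b)\bigr)_{a,b}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $(f*g)(P)\neq0$. Then $P$ splits into two subconfigurations at which $f$ and $g$, respectively, do not vanish. By Theorem~\ref{thm:zeros}, any $k$ points of $\C^2$ occur in total at most $\lambda_{\leq k}$ times in the first and at most $\mu_{\leq k}$ times in the second. Hence $\type(P)\dom\lambda+\mu$.

(2) The coefficient of $c_1^{a_1}\cdots c_N^{a_N}$ in $\widehat f(\sum_ic_i\ev_{p_i})$ is a multinomial coefficient times the value of $f$ at the configuration in which $p_i$ is repeated $a_i$ times.

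(3) Expand both determinants. Applying $\phi^{\otimes n}$ to their product gives
\[
\sum_{\sigma,\tau\in S_n}\operatorname{sgn}(\sigma\tau)\prod_i\phi(g_{\sigma(i)}h_{\tau(i)})=n!\,\det\bigl(\phi(g_ah_b)\bigr).\qedhere
\]
\end{proof}

\subsection{Existence of a deficient partition}
For $r\geq1$ and $0\leq k,l\leq r$, let $h_r^{kl}(\phi)$ be the following minor of the moment matrix $(\phi(pq))_{p,q}$. Its rows are indexed by the monomials of degree less than $r$, followed by $x^ky^{r-k}$. Its columns are indexed by the same monomials of degree less than $r$, followed by $x^ly^{r-l}$. Thus it has size $N_{r-1}+1$. We collect these minors in a matrix $h_r(\phi):=(h_r^{kl}(\phi))_{k,l}$, which depends only on the moments of degree at most $2r$.

\begin{lemma}\label{lem:rank}
For $r\geq2$, the Jacobian matrix of $h_r$ with respect to the moments of degrees $2r-1$ and $2r$ has generic rank at least $4r-3$.
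\end{lemma}
\begin{proof}
It suffices to find one point at which the rank is this large. Write
\[
a_s:=\phi(x^sy^{2r-1-s})\quad(0\leq s\leq2r-1),\qquad b_s:=\phi(x^sy^{2r-s})\quad(0\leq s\leq2r).
\]
On polynomials of degree at most $2r-2$, let $\phi$ be integration over the square $[-1,1]^2$. Let $P_i$ be the monic Legendre polynomials. The products $Q=P_i(x)P_j(y)$ with $i+j<r$ form an orthogonal basis of the polynomials of degree less than $r$. Let $\Gamma>0$ be the Gram determinant of the monomials of degree less than $r$. Taking a Schur complement gives
\[
\Gamma^{-1}h_r^{kl}=b_{k+l}-\sum_Q\frac{\phi(Q\,x^ky^{r-k})\,\phi(Q\,x^ly^{r-l})}{\phi(Q^2)} .
\]
The terms with $\deg Q\leq r-2$ do not involve the $a_s$ or the $b_s$. For $Q=P_i(x)P_{r-1-i}(y)$ we have $\phi(Q\,x^ky^{r-k})=a_{i+k}$, because the lower terms of this product have odd degree and integrate to zero. Hence there are constants $\gamma_i>0$ such that, up to an additive constant,
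\[
\Gamma^{-1}h_r^{kl}=b_{k+l}-\sum_{i=0}^{r-1}\gamma_i\,a_{i+k}\,a_{i+l}.
\]
We take differentials at a point where $a_0=a_{2r-1}=1$ and all other $a_s$ vanish. There $a_{i+k}\neq0$ only for $(i,k)=(0,0)$ and $(i,k)=(r-1,r)$.
\begin{itemize}
\item The entries with $1\leq k,l\leq r-1$ give the $2r-3$ forms $db_2,\dots,db_{2r-2}$.
\item Modulo the span of all the $db_s$, the entry $(0,l)$ with $0\leq l\leq r-1$ gives a nonzero multiple of $da_l$.
\item Modulo the same span, the entry $(r,l)$ with $1\leq l\leq r$ gives a nonzero multiple of $da_{r-1+l}$.
\end{itemize}
Together these are $(2r-3)+2r$ linearly independent forms.
\end{proof}

The matrices $h_2,\dots,h_R$ therefore depend on about $2R^2$ parameters. A combination of $N_R$ point evaluations has only $3N_R$, or about $3R^2/2$, parameters. We exploit this discrepancy for $R=14$, where $N_{14}=120$.

\begin{prop}\label{prop:deficient}
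There is a deficient partition with exactly $121$ parts.
\end{prop}
\begin{proof}
Consider the polynomial map $\phi\mapsto(h_2(\phi),\dots,h_{14}(\phi))$ on the space of moments of degree at most $28$. Let $Y$ be the closure of its image. Since $h_r$ involves no moment of degree greater than $2r$, the Jacobian matrix is block triangular. Lemma~\ref{lem:rank} gives
\[
\dim Y\geq\sum_{r=2}^{14}(4r-3)=377 .
\]
Let $Y'$ be the closure of the set of all tuples $(s_2h_2(\phi),\dots,s_{14}h_{14}(\phi))$, where $s_r\in\C$ and $\phi=\sum_{i=1}^{120}c_i\ev_{p_i}$ with $c_i\in\C$ and $p_i\in\C^2$. Then
\[
\dim Y'\leq13+3\cdot120=373 ,
\]
so $Y\not\subseteq Y'$. The variety $Y'$ is stable under scaling the thirteen matrices separately, so its ideal is multigraded. Hence there is a polynomial $\Phi$, homogeneous of some degree $k_r$ in the entries of the $r$-th matrix for each $r$, that vanishes on $Y'$ but not on $Y$. It is not constant.

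Let $\lambda\vdash n$ be the partition that has $k_r$ columns of length $N_{r-1}+1$ for $2\leq r\leq14$, and no other columns. Then $\len(\lambda)\leq N_{13}+1=106$. For $a=N_{r-1}+1$, Lemma~\ref{lem:moments}(3) shows that $h_r^{kl}$ corresponds to a homogeneous invariant of degree $2D_{(1^a)}$ in $I_{(1^a)}$. By Lemma~\ref{lem:moments}(1) and the additivity of $D$, it follows that
\[
\Phi(h_2,\dots,h_{14})=\widehat f
\]
for a nonzero homogeneous invariant $f\in\rad(I_\lambda)$ of degree $2D_\lambda$. By Lemma~\ref{lem:moments}(2), $f$ also vanishes at all configurations with at most $120$ distinct points. In particular, $n\geq121$.

Define $\mu$ by its partial sums,
\[
\mu_{\leq k}:=\min\{\lambda_{\leq k},\ n-121+k\}\qquad(k\geq0).
\]
The right-hand side vanishes at $k=0$, and it is nondecreasing and concave in $k$. It equals $n-1$ for $k=120$, and $n$ for $k\geq121$. So $\mu$ is a partition of $n$ with exactly $121$ parts.

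Suppose that $f(P)\neq0$, and let $\nu=\type(P)$. Then $\nu\dom\lambda$. Also $\nu$ has at least $121$ parts, so $\nu_{\leq k}\leq n-121+k$ for all $k$. Hence $\nu\dom\mu$. By Theorem~\ref{thm:zeros}, $f\in\rad(I_\mu)$.

Finally, let $e_k$ be the degree of the $k$-th monomial of $A$ in order of degree. We compute $D_\mu-D_\lambda$ by~\eqref{eq:abel}. All terms are nonnegative, and the term with $k=120$ is $e_{121}-e_{120}=15-14=1$. Therefore $\deg f=2D_\lambda<2D_\mu$, and $\mu$ is deficient.
\end{proof}

\subsection{Adding columns and rows}

\begin{lemma}\label{lem:columns}
If $\mu$ is deficient, then so is $\mu+\beta$ for every partition $\beta$.
\end{lemma}
\begin{proof}
By induction on the number of columns, we may assume that $\beta=(1^a)$. Let $\bg$ list the first $a$ monomials of $A$ in order of degree. Then $g=(\Delta_{[a]}^\bg)^2$ is a nonzero invariant of degree $2D_\beta$ in $I_\beta$. Let $f\in\rad(I_\mu)$ be a nonzero homogeneous invariant of degree less than $2D_\mu$. By Lemma~\ref{lem:moments}(1), $f*g$ is a nonzero homogeneous invariant in $\rad(I_{\mu+\beta})$, and its degree is less than $2D_{\mu+\beta}$.
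\end{proof}

\begin{lemma}\label{lem:rows}
If $I_{\dom\nu\cup\beta}$ is radical, then so is $I_{\dom\nu}$.
\end{lemma}
\begin{proof}
By induction on the number of rows, we may assume that $\beta=(b)$. Let $\nu\vdash n$ and $\lambda=\nu\cup(b)$. Let $\rho:\R_{2,n+b}\to\R_{2,n}$ be the homomorphism that places the last $b$ points at $(1,0)$.

We first show that $\rho(I_{\dom\lambda})\subseteq I_{\dom\nu}$. Let $\mu\dom\lambda$, and suppose that the irreducible representation $\alpha\vdash n$ occurs in $\rho(\R_{2,n+b,\mu})$. The map $\rho$ is $S_n\times S_b$-equivariant when $S_b$ acts trivially on the target. By Pieri's rule, $\mu$ is therefore obtained from $\alpha$ by adding $b$ boxes in distinct columns. So $\mu'\dom\alpha'+(1^b)$, and conjugation gives
\[
\alpha\cup(b)\dom\mu\dom\nu\cup(b).
\]
By~\eqref{eq:cancel}, $\alpha\dom\nu$, as required.

Now let $f\in\rad(I_\nu)$ be homogeneous, and put
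\[
\tilde f:=f\cdot\prod_{i\leq n<j}(x_{1,j}-x_{1,i})\in\R_{2,n+b}.
\]
If $\tilde f(P)\neq0$, then the first $n$ points of $P$ have a type $\alpha\dom\nu$, and none of them coincides with one of the last $b$ points. Thus $\type(P)=\alpha\cup\gamma$ for some $\gamma\vdash b$, and $\alpha\cup\gamma\dom\nu\cup\gamma\dom\lambda$ by~\eqref{eq:cancel}. Hence $\tilde f\in\rad(I_\lambda)=I_{\dom\lambda}$, and so
\[
\rho(\tilde f)=f\cdot\prod_{i\leq n}(1-x_{1,i})^b\in I_{\dom\nu}.
\]
The ideal $I_{\dom\nu}$ is homogeneous, and $f$ is the lowest component of this polynomial. Therefore $f\in I_{\dom\nu}$.
\end{proof}

\begin{thm}\label{thm:plane}
There is a constant $c$ such that, for every $m\geq2$ and every $\lambda$ with at least $c$ distinct parts, the ideal $I_{\dom\lambda}\subseteq\R_{m,n}$ is not radical. For such $m$ and $\lambda$, the ideal $\rad(I_\lambda)$ is not a sum of diagonal Specht ideals.
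\end{thm}
\begin{proof}
Let $\mu$ be the partition of Proposition~\ref{prop:deficient}, and put $s:=\mu_1$ and $c:=121s$. List the distinct parts of $\lambda$ in increasing order, and select those in positions $s,2s,\dots,121s$. They form a partition $\nu$ with $121$ parts, and
\[
\nu_k-\nu_{k+1}\geq s\geq\mu_k-\mu_{k+1}\qquad\text{for }1\leq k\leq121 .
\]
So $\nu-\mu$ is a partition, and $\nu$ is deficient by Lemma~\ref{lem:columns}. By Lemma~\ref{lem:twice}, $I_{\dom\nu}$ is not radical for $m=2$. Since $\lambda=\nu\cup\beta$ for some $\beta$, the first claim follows from Lemmas~\ref{lem:rows} and~\ref{lem:changem}. For the second claim, Theorem~\ref{thm:zeros} shows that every diagonal Specht ideal contained in $\rad(I_\lambda)$ is contained in $I_{\dom\lambda}$.
\end{proof}

\section{The radicality threshold}\label{sec:threshold}

Theorem~\ref{thm:plane} covers shapes with many distinct parts. We complement it with a result for shapes that have two equal columns of length at least two. As in the criteria of \cite[\S5.3]{ERV}, we find a dominated shape whose ideal starts in the same degree. The additional ingredient is to let the grading vary continuously.

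\begin{prop}\label{prop:tie}
If $\lambda_a-\lambda_{a+1}\geq2$ for some $a\geq2$, then $I_\lambda$ is not radical for any $m\geq2$. Thus $m(\lambda)=2$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:changem} we may take $m=2$. We claim that $e_a(w)=e_{a+1}(w)$ for some $w=(1,s)$ with $s>0$. Suppose not. Then for every $s>0$ there is a well-defined set $E(s)$ consisting of the $a$ monomials of least $w$-degree. Only the finitely many monomials $x^iy^j$ with $i,j\leq a$ can be among the first $a+1$. So $E(s)$ is locally constant in $s$, and hence constant. But $E(s)=\{1,x,\dots,x^{a-1}\}$ for $s>a$, and $E(s)=\{1,y,\dots,y^{a-1}\}$ for $s<1/a$. These sets differ because $a\geq2$, which proves the claim.

Fix such a $w$. Moving one box of $\lambda$ from row $a$ to row $a+1$ gives a partition $\mu\dom\lambda$ with $\mu\neq\lambda$ and $D_\mu(w)=D_\lambda(w)$. By Lemma~\ref{lem:degree}, $\R_{2,n,\mu}$ contains a nonzero polynomial of this $w$-degree, while all elements of $I_\lambda$ of this $w$-degree lie in $\R_{2,n,\lambda}$. Hence $I_\mu\not\subseteq I_\lambda$, although $I_\mu\subseteq\rad(I_\lambda)$. Since $I_\lambda$ is radical for $m=1$ \cite{MOY}, the threshold is $2$.
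\end{proof}

\begin{thm}\label{thm:threshold}
Let $c$ be the constant of Theorem~\ref{thm:plane}. If $\lambda_2\geq c$, then $I_\lambda\subseteq\R_{m,n}$ is radical if and only if $m=1$.
\end{thm}
\begin{proof}
The case $m=1$ is \cite{MOY}, so let $m\geq2$. By Proposition~\ref{prop:tie}, we may assume that $\lambda_a-\lambda_{a+1}\leq1$ for all $a\geq2$, including $a=\len(\lambda)$. Then each of $1,2,\dots,\lambda_2$ is a part of $\lambda$. By Theorem~\ref{thm:plane}, $I_\lambda\subseteq I_{\dom\lambda}\subsetneq\rad(I_\lambda)$.
\end{proof}

\section{Open questions}\label{sec:open}

\subsubsection*{Small counterexamples.}
What is the least constant $c$ for which Theorem~\ref{thmB} holds, and what is the smallest deficient partition? Is $I_{\dom\lambda}\subseteq\R_{2,n}$ radical whenever $\lambda$ has two columns?

\subsubsection*{The $k$-equal arrangement in the plane.}
The locus where some $k$ points coincide is $V_\lambda$ for $\lambda=(k-1,\dots,k-1,b)$ with $0\leq b<k-1$. This shape has at most two distinct parts, so Theorem~\ref{thmB} does not apply. Is $I_{\dom\lambda}$ radical for these shapes when $m=2$? A positive answer would extend both the theorem of Li and Li and that of Haiman.

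\subsubsection*{Arbitrary sums.}
For $m=1$ every sum of Specht ideals is radical~\cite{MOY}. Is the integral closure of every sum of diagonal Specht ideals radical? Our argument does not extend directly, because the vector $\omega$ of Proposition~\ref{prop:duality} depends on the shape.

\subsubsection*{Invariants of the radical.}
For $\lambda\neq(n)$, the least degree of a nonzero invariant in $\rad(I_\lambda)$ lies between $D_\lambda$ and $2D_\lambda$, by Corollary~\ref{cor:consequences} and the construction in Lemma~\ref{lem:columns}. For fixed $m$, how small can its ratio to $D_\lambda$ be?

\begin{thebibliography}{99}

\bibitem{AP} D. Agostini and J. Park, \emph{Determinantal ideals of secant varieties}, arXiv:2510.01895.

\bibitem{Berget} A. Berget, \emph{A short proof of Gamas's theorem}, Linear Algebra Appl. \textbf{430} (2009), 791--794.

\bibitem{Conca} A. Conca, \emph{Straightening law and powers of determinantal ideals of Hankel matrices}, Adv. Math. \textbf{138} (1998), 263--292.

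\bibitem{DEP} C. De Concini, D. Eisenbud and C. Procesi, \emph{Young diagrams and determinantal varieties}, Invent. Math. \textbf{56} (1980), 129--165.

\bibitem{DdS} J. A. Dias da Silva, \emph{On the $\mu$-colorings of a matroid}, Linear Multilinear Algebra \textbf{27} (1990), 25--32.

\bibitem{DW} A. Dress and W. Wenzel, \emph{Valuated matroids}, Adv. Math. \textbf{93} (1992), 214--250.

\bibitem{EF} J. Edmonds and D. R. Fulkerson, \emph{Transversals and matroid partition}, J. Res. Nat. Bur. Standards \textbf{69B} (1965), 147--153.

\bibitem{Ercan} E. Ercan, \emph{Counterexamples to Haiman's conjectures in every dimension greater than two}, arXiv:2611.41207.

\bibitem{ERV} A. Escofet, C. Riener and H. Verdure, \emph{Diagonal Specht ideals and their varieties}, arXiv:2610.07955.

\bibitem{Gamas} C. Gamas, \emph{Conditions for a symmetrized decomposable tensor to be zero}, Linear Algebra Appl. \textbf{108} (1988), 83--119.

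\bibitem{Hai01} M. Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. \textbf{14} (2001), 941--1006.

\bibitem{Hai04} M. Haiman, \emph{Commutative algebra of $n$ points in the plane}, with an appendix by E. Miller, in: Trends in Commutative Algebra, MSRI Publ. \textbf{51}, Cambridge Univ. Press, 2004, 153--180.

\bibitem{HS} C. Huneke and I. Swanson, \emph{Integral Closure of Ideals, Rings, and Modules}, London Math. Soc. Lecture Note Ser. \textbf{336}, Cambridge Univ. Press, 2006.

\bibitem{Iarrobino} A. Iarrobino, \emph{Reducibility of the families of $0$-dimensional schemes on a variety}, Invent. Math. \textbf{15} (1972), 72--77.

\bibitem{LiLi} S.-Y. R. Li and W.-C. W. Li, \emph{Independence numbers of graphs and generators of ideals}, Combinatorica \textbf{1} (1981), 55--61.

\bibitem{MRV} P. Moustrou, C. Riener and H. Verdure, \emph{Symmetric ideals, Specht polynomials and solutions to symmetric systems of equations}, J. Symbolic Comput. \textbf{107} (2021), 106--121.

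\bibitem{MOY} S. Murai, H. Ohsugi and K. Yanagawa, \emph{A note on the reducedness and Gr\"obner bases of Specht ideals}, Comm. Algebra \textbf{50} (2022), 5430--5434.

\bibitem{Murota} K. Murota, \emph{Valuated matroid intersection I: optimality criteria}, SIAM J. Discrete Math. \textbf{9} (1996), 545--561.

\bibitem{SS} J. Sidman and S. Sullivant, \emph{Prolongations and computational algebra}, Canad. J. Math. \textbf{61} (2009), 930--949.

\bibitem{Woo} A. Woo, \emph{Ideals of the polynomial ring generated by irreducible symmetric group representations and Ellingsrud--Str{\o}mme cells on the Hilbert scheme}, Ph.D. thesis, University of California, Berkeley, 2005.

\end{thebibliography}
\end{document}
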